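\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BU}{\mathbb{U}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Abelian group structures on the Urysohn space]{Classification of the abelian group structures on the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian group with a translation invariant metric under which it is isometric to the Urysohn space. Consider the Banach space $E$ generated by the stable norm $\lim_n |na|/n$, the quotient group $D=A/2A$, and the function
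$$M(d):=\sup\{|a|: a\in d\}\qquad (d\in D).$$
We prove that $(E,D,M)$ determines $A$ up to isometric isomorphism, and we find all the triples that occur. This classifies the transitive abelian groups of isometries of the Urysohn space up to conjugacy. In particular, the divisible ones correspond bijectively to the isometry classes of separable real Banach spaces whose duals are $L^1$-spaces.

We also classify these groups up to topological isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The Urysohn space $\BU$ (\cite{Ury}) is the unique complete separable metric space which contains every separable metric space and in which every isometry between finite subsets extends to a surjective isometry. Cameron and Vershik discovered in \cite{CV} that some abelian groups of isometries act transitively on $\BU$, and they asked for the structure of the groups that they obtained. A transitive abelian group acts regularly, so it turns $\BU$ into an abelian group with a translation invariant metric. Let us call such a group an \emph{Urysohn group}. Two transitive abelian groups of isometries are conjugate exactly when the associated Urysohn groups are isometrically isomorphic.

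Further Urysohn groups have been constructed since then. The questions of which ones exist and which ones coincide are discussed in \cite[\S 10]{Nie13}, \cite[\S 3.1]{Dou15} and \cite[\S 7.3]{Cam}. In their general form, they amount to the following.

\begin{problem}\label{prob}
Classify all Urysohn groups up to isometric isomorphism, and up to topological isomorphism.
\end{problem}

The closest earlier results are these.
\begin{itemize}
\item There are monothetic Urysohn groups, and there is an Urysohn group of exponent $2$ (see \cite{CV}).
\item There is only one Urysohn group of exponent $2$, and none of exponent $3$ (see \cite{Nie09,Nie13}).
\item The universal group of Shkarin (\cite{Shk}) is an Urysohn group (see \cite{Nie13}). It is the completion of $\bigoplus_{\BN}\BQ/\BZ$ under a generic invariant metric (see \cite{Dou16}), and it is monothetic (see \cite{CL}).
\item There is another Urysohn group, which contains an isometric copy of every separable abelian group with an invariant metric (see \cite{Dou17}).
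\end{itemize}

We solve Problem \ref{prob} with no assumption on the groups. To an Urysohn group $A$ we attach a Banach space $E$, the group $D=A/2A$ with its quotient metric, and a function $M:D\to[0,\infty]$ that records how far each coset reaches. Theorem \ref{thm:main} says that $(E,D,M)$ is a complete isometric invariant and describes its range. When $2A$ is unbounded, $M$ is identically infinite, and $E$ and $D$ can be prescribed independently. Apart from completeness and separability, the only requirement is that finitely many pairwise intersecting balls have a common point, in the sense explained in Section \ref{s:2}. Thus, the divisible Urysohn groups correspond exactly to the separable Lindenstrauss spaces (Corollary \ref{cor:div}). There are also Urysohn groups in which $2A$ has any given finite diameter, and for these the whole function $M$ is needed (Example \ref{eg:bdd}). The topological classification is Theorem \ref{thm:top}.

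The universal groups of \cite{Nie13} are characterized by an extension property for \emph{subgroups}. In Problem \ref{prob} we are only given an extension property for \emph{subsets}. It allows us to prescribe finitely many distances $|x-a|$, but not the distances $|mx-a|$ with $m\geq 2$. This difficulty is absent in exponent $2$. Our main task is to show that $(E,D,M)$ is the only obstruction to prescribing all these distances approximately. For this, we replace $x$ by an element of order $2^K$ and reach it through $K$ successive square roots. Each square root is found by many small moves, and each move uses only the extension property for subsets.

Section \ref{s:2} introduces the invariant and contains two lemmas on seminorms. The isometric classification is proved in Section \ref{s:3}. Section \ref{s:4} treats divisible groups and topological isomorphisms.

\section{Notation and preliminaries}\label{s:2}

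\subsection{Normed groups and the extension property}
All groups are abelian and all Banach spaces are real. A \emph{seminorm} on a group $V$ is an even subadditive function $p:V\to[0,\infty)$ with $p(0)=0$. It is a \emph{norm} if it vanishes only at $0$. Norms correspond to invariant metrics and are usually denoted by $|\cdot|$. A group $D$ is \emph{Boolean} if $2D=0$.

Let $A$ be a normed group and $F\subseteq A$. A function $f:F\to[0,\infty)$ is a \emph{Kat\v{e}tov function} if
$$|f(a)-f(b)|\leq |a-b|\leq f(a)+f(b)\qquad (a,b\in F).$$
It is \emph{realized} by $x$ if $|x-a|=f(a)$ for all $a\in F$. We say that $A$ has the \emph{extension property} if every Kat\v{e}tov function on a finite subset is realized in $A$. A complete separable metric space is isometric to $\BU$ if and only if it has the extension property. For this, it suffices that Kat\v{e}tov functions on finite subsets of some dense set are realized up to arbitrarily small errors (see \cite{Mel}).

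A finite family of balls $(u_i,r_i)$, with centres $u_i\in A$ and radii $r_i\geq0$, is \emph{admissible} if $|u_i-u_j|\leq r_i+r_j$ for all $i,j$. In this case
\begin{equation}\label{eq:kat}
u\mapsto {\min}_i\,(r_i+|u-u_i|)
\end{equation}
is a Kat\v{e}tov function on $A$. Hence, the extension property implies that every admissible family has a \emph{common point}, i.e., a point $x$ with $|x-u_i|\leq r_i$ for all $i$. A space with the latter property is called \emph{finitely hyperconvex}.

For a complete space to be finitely hyperconvex, it suffices to find common points after enlarging the radii by an arbitrary $\ep>0$. Indeed, if $x$ is such a point, one adds the ball $(x,\ep)$ to the original family, repeats with $\ep/2$, and obtains a Cauchy sequence (this argument goes back to \cite{AP}). A Banach space is a \emph{Lindenstrauss space} if its dual is isometric to an $L^1$-space; we include the zero space. By \cite[Theorem 6.1]{Lin}, these are exactly the finitely hyperconvex Banach spaces.

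For a seminorm $p$, put
$$p_\infty(v):=\lim_n p(nv)/n=\inf_n p(nv)/n.$$
This \emph{stable seminorm} satisfies $p_\infty\leq p$ and $p_\infty(mv)=|m|p_\infty(v)$ for $m\in\BZ$. We need the following form of the standard fact that the convergence is uniform on $\BZ^k$. Here $|n|_1:=\sum_i|n_i|$.

\begin{lem}\label{lem:stable}
Let $P$ be a seminorm on $\BZ^k$ and $\ep>0$. There is a finite set $S\subseteq\BZ^k$ such that every seminorm $P'$ with $P'\leq P+1$ on $S$ satisfies
$$P'(n)\leq P_\infty(n)+\ep|n|_1\qquad (n\in \BZ^k\setminus S).$$
\end{lem}
\begin{proof}
Let $B$ be an upper bound for $P+1$ on the standard basis. Choose an integer $L\geq(2+2Bk)/\ep$, and then an integer $T\geq1$ with $P(Tz)\leq T(P_\infty(z)+1)$ whenever $|z|_1\leq2L$. Set $S:=\{n:|n|_1\leq 2LT\}$.

For $n\notin S$, take $t\in\BN$ with $LTt\leq|n|_1\leq2LTt$. Rounding the coordinates of $n/(tT)$ towards zero, we write $n=tTz+r$ with $|z|_1\leq2L$ and $|r|_1\leq ktT$. Then
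\begin{align*}
P'(n)&\leq t(P(Tz)+1)+B|r|_1\leq P_\infty(tTz)+2tT+B|r|_1\\
&\leq P_\infty(n)+(2+2Bk)tT\leq P_\infty(n)+\ep|n|_1.\qedhere
\end{align*}
\end{proof}

Fix a non-principal ultrafilter $\CU$ on $\BN$. The \emph{ultrapower} $A^*\supseteq A$ is the group of bounded sequences in $A$, with $|(x_n)|:=\lim_\CU|x_n|$, modulo the sequences of norm zero. It has the usual saturation property:
\begin{enumerate}[\ \ (S)]
\item[(S)] Consider countably many conditions $|m_jx-u_j|=c_j$, where $m_j\in\BZ$ and $u_j\in A^*$. If there is a bounded sequence $x^1,x^2,\dots$ in $A^*$ such that $x^k$ satisfies the first $k$ conditions up to an error $1/k$, then some $x\in A^*$ satisfies all of them.
\end{enumerate}
One takes $x_n:=x_n^{k(n)}$, where $k(n)$ tends to infinity along $\CU$ slowly enough.

If $A$ has the extension property, then so does $A^*$. To see this, let $f$ be a Kat\v{e}tov function on $\{u^1,\dots,u^k\}\subseteq A^*$ and $\theta>0$. For $\CU$-almost all $n$, the balls $(u^i_n,f(u^i)+\theta)$ are admissible, and the value of \eqref{eq:kat} at $u_n^i$ lies between $f(u^i)$ and $f(u^i)+\theta$. So $f$ is realized up to $\theta$, and (S) applies.

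\subsection{The invariant}
Let $A$ be a normed group, and write $\|\cdot\|$ for its stable seminorm. This extends to the rational vector space $A\otimes\BQ$, whose Hausdorff completion is a Banach space $E(A)$. Let $D(A):=A/\overline{2A}$, with the quotient norm. We denote the canonical maps by
$$\pi:A\to E(A)\quad\text{and}\quad\delta:A\to D(A),$$
and we set $M_A(d):=\sup\{|a|:\delta a=d\}\in[0,\infty]$. Thus,
\begin{equation}\label{eq:infsup}
|\delta a|=\inf_{z\in2A}|a-z|\quad\text{and}\quad M_A(\delta a)=\sup_{z\in2A}|a-z|\qquad(a\in A).
\end{equation}
In particular, $M_A(0)$ is the diameter of $2A$.

\begin{defn}\label{def:triple}
A \emph{triple} $\CT=(E,D,M)$ consists of a separable Banach space $E$, a complete separable normed Boolean group $D$, and a function $M:D\to[0,\infty]$ with
$$|d|\leq M(d)\quad\text{and}\quad M(d+d')\leq M(d)+|d'|\qquad(d,d'\in D),$$
such that $E=0$ if $M(0)<\infty$. It is an \emph{Urysohn triple} if, in addition,
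\begin{enumerate}[\ \ (U1)]
\item $E$ is a Lindenstrauss space;
\item whenever $\ep>0$, $d_1,\dots,d_n\in D$ and $r_1,\dots,r_n\geq0$ satisfy
$$|d_i-d_j|\leq r_i+r_j\quad\text{and}\quad|r_i-r_j|\leq M(d_i-d_j)\qquad(1\leq i,j\leq n),$$
there is $d\in D$ with $|d-d_i|\leq r_i+\ep$ and $M(d-d_i)\geq r_i-\ep$ for all $i$.
\end{enumerate}
An \emph{isomorphism} of triples is a pair consisting of a surjective linear isometry $E\to E'$ and an isometric isomorphism $D\to D'$ that carries $M$ to $M'$.
\end{defn}

Note that $M$ is either identically infinite, or finite and $1$-Lipschitz. If $A$ is complete and separable, then
$$\CT(A):=(E(A),D(A),M_A)$$
is a triple. This follows from \eqref{eq:infsup} and the fact that $\|\cdot\|$ vanishes when $2A$ is bounded.

Given a triple $\CT$, we put $Q:=E\times D$, with
$$|(e,d)|:=\max\{\|e\|,|d|\}\quad\text{and}\quad M(e,d):=M(d).$$
The two inequalities for $M$ in Definition \ref{def:triple} then hold on $Q$.

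\begin{defn}\label{def:generic}
A \emph{$\CT$-group} is a group $V$ with a seminorm $p$ and a homomorphism $\rho=(\rho_E,\rho_D):V\to Q$ such that
$$|\rho v|\leq p(v)\leq M(\rho v)\qquad(v\in V).$$
A $\CT$-group $(A,|\cdot|,q)$ is \emph{generic} if it is a complete separable normed group with the following two properties.
\begin{enumerate}[\ \ (G1)]
\item $\|a\|=\|q_Ea\|$ for all $a\in A$.
\item Let $(p,\rho)$ be a $\CT$-group structure on $A\oplus\BZ c$ that extends the one on $A$. For every finite set $S\subseteq A\times\BZ$ and every $\ep>0$, there is $b\in A$ with $|qb-\rho c|\leq\ep$ and
$$\big||v+mb|-p(v+mc)\big|\leq\ep\qquad((v,m)\in S).$$
\end{enumerate}
\end{defn}

Every complete separable normed group $A$ is a $\CT(A)$-group under $q:=(\pi,\delta)$, and it satisfies (G1). The upper bound by $M$ can always be arranged by truncation.

\begin{lem}\label{lem:trunc}
Let $\rho:V\to Q$ be a homomorphism, let $p$ be a seminorm on $V$ with $p(v)\geq|\rho v|$ for all $v$, and let $R\in[0,\infty]$. Then
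$$\bar p(v):=\min\{p(v),\,M(\rho v),\,|\rho v|+R\}$$
is a seminorm, and $(V,\bar p,\rho)$ is a $\CT$-group.
\end{lem}
\begin{proof}
Only subadditivity needs a proof. The function $N(v):=\min\{M(\rho v),|\rho v|+R\}$ satisfies $N(u+v)\leq N(u)+|\rho v|\leq N(u)+\bar p(v)$. This gives $\bar p(u+v)\leq\bar p(u)+\bar p(v)$ if $\bar p$ agrees with $N$ at $u$ or at $v$. Otherwise, $\bar p$ agrees with $p$ at both points.
\end{proof}

\section{The case of isometric isomorphisms}\label{s:3}

In the next three lemmas, $A$ is a normed group with the extension property. It need not be complete or separable. We will often use the fact that a common point $x$ of $m$ balls $(u_i,r_i)$ satisfies $|mx-\sum_i u_i|\leq\sum_i r_i$. An estimate of this kind underlies the argument of \cite{CV} that excludes exponent $3$.

\begin{lem}\label{lem:refl}
(a) Let $w\in A$ and $c>|\delta w|$. Suppose that $(u_i,r_i)$ is an admissible family with
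\begin{equation}\label{eq:sum}
|u_i+u_j-w|\leq r_i+r_j+c\quad\text{for all }i,j\text{ (including $i=j$)}.
\end{equation}
Then the family has a common point $x$ with $|2x-w|\leq c$.

\noindent
(b) For $v\in\overline{2A}$ and $\ep>0$, there is $x\in A$ with $|2x-v|\leq\ep$ and $|x|\leq|v|/2$.

\noindent
(c) The subgroup $4A$ is dense in $\overline{2A}$.
\end{lem}
\begin{proof}
(a) Write $\bar u:=w-u$; this is an isometric involution of $A$. Choose $x$ with $|x-\bar x|=|2x-w|\leq c$, and $s\geq c/2$ with
\begin{equation}\label{eq:s}
|x-u_i|\leq r_i+s\quad\text{and}\quad|\bar x-u_i|\leq r_i+s\quad\text{for all }i.
\end{equation}
Put $s':=\max\{s-c/2,c/2\}$. By \eqref{eq:sum} and \eqref{eq:s}, the balls
$$(x,c/2),\quad(\bar x,c/2),\quad(u_i,r_i+s'),\quad(\bar u_i,r_i+s')$$
form an admissible family. A common point $x'$ satisfies $|2x'-w|\leq|x'-x|+|x'-\bar x|\leq c$, and it satisfies \eqref{eq:s} with $s'$ in place of $s$. Since $c>0$, we reach $s=c/2$ after finitely many steps. Now the balls $(x,c/2)$, $(\bar x,c/2)$ and $(u_i,r_i)$ are admissible, and any common point is as required.

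\noindent
(b) Apply part (a) to $w=v$, $c=\ep$ and the single ball $(0,|v|/2)$.

\noindent
(c) Let $0\neq v\in\overline{2A}$, and take $x$ as in part (b) with $\ep=|v|/12$. By intersecting balls twice, we write $x=g_1+g_2+g_3$ with $|g_i|\leq|v|/6$. The four points
$$0,\quad g_1+g_2,\quad g_1+g_3,\quad g_2+g_3$$
have sum $2x$ and mutual distances at most $|v|/3$. Some $z\in A$ is therefore within $|v|/6$ of each of them, and so
$$|v-4z|\leq|v|/12+4|v|/6=3|v|/4.$$
As $v-4z\in\overline{2A}$, the assertion follows by iteration.
\end{proof}

The following lemma says that distances to a point of $2A$ can be prescribed, subject only to the bounds imposed by \eqref{eq:infsup}.

\begin{lem}\label{lem:2A}
Let $(w_1,c_1),\dots,(w_k,c_k)$ be an admissible family with $k\geq1$ and $|\delta w_j|\leq c_j$ for all $j$. Let $\ep>0$.

\noindent
(a) There is $y\in2A$ with $|y-w_j|\leq c_j+\ep$ for all $j$.

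\noindent
(b) Given a finite set $F\subseteq A$, one can choose this $y$ so that $|y-a|\geq g(a)-\ep$ for all $a\in F$, where
$$g(a):=\min\big\{M_A(\delta a),\ {\min}_j\,(c_j+|w_j-a|)\big\}.$$
\end{lem}
\begin{proof}
(a) By induction on $k$, we may start with $x\in A$ and $s\geq0$ such that
\begin{equation}\label{eq:ind}
|2x-w_j|\leq c_j+\ep\quad(j<k)\qquad\text{and}\qquad|2x-w_k|\leq c_k+\ep+s.
\end{equation}
Put $s':=\max\{s-2\ep,0\}$ and $c:=c_k+\ep+s'$. The balls $(x,\ep)$ and $(w_j-x,c_j)$, for $j<k$, are admissible. They satisfy \eqref{eq:sum} with $w=w_k$, because for $j,l<k$ we have
\begin{align*}
|2x-w_k|&\leq2\ep+c,\\
|x+(w_j-x)-w_k|&\leq c_j+c_k\leq\ep+c_j+c,\\
|(w_j-x)+(w_l-x)-w_k|&\leq|w_j-w_k|+|w_l-2x|\leq c_j+c_l+c.
\end{align*}
Lemma \ref{lem:refl}(a) provides a common point $x'$ with $|2x'-w_k|\leq c$. For $j<k$,
$$|2x'-w_j|\leq|x'-x|+|x'-(w_j-x)|\leq\ep+c_j.$$
Thus \eqref{eq:ind} holds for $x'$ and $s'$. After finitely many steps $s=0$, and we take $y:=2x$.

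\noindent
(b) We fix the function $g$ and enlarge the family by one ball for each $a\in F$. All new radii will be at least $\max_Fg$, so that every ball $(w_j,c_j)$ of the current family satisfies $c_j+|w_j-a|\geq g(a)$ for all $a\in F$.

Given $a\in F$, choose $t\in2A$ with $|t-a|\geq g(a)-\ep/2$. Let $G$ consist of $a$, $t$ and the current centres, and let $R$ be larger than both $\max_Fg$ and the diameter of $G$. The function
$$v\mapsto R+\min\big\{|v-t|,\ {\min}_j\,(c_j+|v-w_j|)\big\}$$
is $1$-Lipschitz and at least $R$, so it is a Kat\v{e}tov function on $G$. If $w$ realizes it, then
$$|w-w_j|\leq R+c_j,\qquad|\delta w|\leq|w-t|=R,\qquad|w-a|\geq R+g(a)-\ep/2.$$
By the first two inequalities, we can add $(w,R)$ to the family without losing the hypotheses of the lemma. By the third, $|y-w|\leq R+\ep/2$ forces $|y-a|\geq g(a)-\ep$. It remains to apply part (a) to the final family, with $\ep/2$.
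\end{proof}

We can now take square roots inside $2A$, with control on distances.

\begin{lem}\label{lem:root}
Let $w\in\overline{2A}$, and let $f$ be a Kat\v{e}tov function on a finite set $F=w-F$ such that
$$f(w-a)=f(a)\quad\text{and}\quad|\delta a|\leq f(a)\leq M_A(\delta a)\qquad(a\in F).$$
For every $\ep>0$, there is $y\in2A$ with $|2y-w|\leq\ep$ and $\big||y-a|-f(a)\big|\leq\ep$ for all $a\in F$.
\end{lem}
\begin{proof}
Call $y\in2A$ an \emph{$(r,s)$-solution} if $|2y-w|\leq2r$ and $\big||y-a|-f(a)\big|\leq s$ on $F$. Put $\eta:=\ep/4$. By Lemma \ref{lem:refl}(c), there is an $(\eta,s)$-solution for some $s$.

Let $y$ be an $(r,s)$-solution, and put $\bar y:=w-y$ and $s':=\max\{s-r,0\}$. By the symmetry of $f$, we also have $\big||\bar y-a|-f(a)\big|\leq s$ on $F$. Since $\delta y=\delta\bar y=0$, the balls
$$(y,r),\quad(\bar y,r),\quad(b,f(b)+s')\quad(b\in F)$$
satisfy the hypotheses of Lemma \ref{lem:2A}. For $a,b\in F$, each of the numbers
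$$M_A(\delta a),\quad r+|y-a|,\quad r+|\bar y-a|,\quad f(b)+s'+|b-a|$$
is at least $f(a)-s'$. Hence, for every $\theta>0$, Lemma \ref{lem:2A} gives an $(r+\theta,s'+\theta)$-solution.

Repeat this with $\theta=\eta/2,\eta/4,\dots$. The parameter $r$ stays in $[\eta,2\eta]$, while $s$ drops by at least $\eta/2$ as long as $s\geq\eta$. We arrive at a $(2\eta,\eta)$-solution after finitely many steps.
\end{proof}

The next proposition passes from subsets to subgroups. The seminorms defined by infima here and below are of the type introduced by Graev (\cite{Gra}), which is a standard tool in the construction of Urysohn groups (see \cite{Nie13,Dou17}).

\begin{prop}\label{prop:generic}
Every Urysohn group $A$ is a generic $\CT(A)$-group.
\end{prop}
\begin{proof}
Write $\CT(A)=(E,D,M)$, and let $p$, $\rho$, $S$ and $\ep$ be as in (G2). Take an integer $m^*\geq1$ with $|m|\leq m^*$ for all $(v,m)\in S$, and put $\eta:=\ep/(2m^*+1)$.

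By Lemma \ref{lem:refl}(c), the closed subgroup $\overline{\pi(2A)}$ of $E$ is invariant under multiplication by $1/2$. It is therefore a closed subspace containing $\pi(A)$, and so it equals $E$. Consequently, there is $b_0\in A$ with $\delta b_0=\rho_Dc$ and $\|\pi b_0-\rho_Ec\|\leq\eta$. Replacing $c$ by $c-b_0$, which does not affect $m^*$, we may assume that
$$\rho_Dc=0\quad\text{and}\quad\|\rho_Ec\|\leq\eta.$$
We may also assume that $S=\{(v_1,m_1),\dots,(v_k,m_k)\}$ contains $(0,1)$ and that all $m_j$ are non-zero. The numbers $r_j:=p(v_j+m_jc)+2\eta|m_j|$ then satisfy
\begin{equation}\label{eq:rj}
r_j\geq\|v_j\|+\eta\quad\text{and}\quad r_j\geq|\delta v_j|.
\end{equation}

We first replace $c$ by an element of finite order. Let $N=2^K$, and let $W:=A\oplus\langle t\rangle$, where $t$ has order $N$. Define a seminorm on $W$ by
$$p'(u):=\inf\Big\{|v|+\sum_j|n_j|r_j:\ u=v+\sum_jn_j(v_j+m_jt),\ v\in A,\ n\in\BZ^k\Big\}.$$
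We claim that, for $K$ large enough,
\begin{equation}\label{eq:lower}
p'(v_0+m_0t)\geq p(v_0+m_0c)\qquad(v_0\in A;\ |m_0|\leq m^*).
\end{equation}
Consider a representation of $v_0+m_0t$ as in the infimum. If $\sum_jn_jm_j=m_0$, its cost is at least $p(v_0+m_0c)$ by the triangle inequality for $p$. Otherwise, these two integers differ by at least $N$, and so $|n|_1\geq N/m^*-1$. When $K$ is large, Lemma \ref{lem:stable} and \eqref{eq:rj} then give
$$\Big|\sum_jn_jv_j\Big|\leq\sum_j|n_j|\,\|v_j\|+\frac\eta2|n|_1\leq\sum_j|n_j|r_j-\frac\eta2|n|_1.$$
Hence the cost is at least $|v_0|+\eta|n|_1/2$. For large $K$, independent of $v_0$, this is at least $|v_0|+m^*p(c)\geq p(v_0+m_0c)$. The claim follows, and we fix such a $K$.

By \eqref{eq:rj}, we have $p'(v+mt)\geq|\delta v|$. Lemma \ref{lem:trunc}, for the triple $(0,D,M)$, shows that
$$P(v+mt):=\min\{p'(v+mt),M(\delta v)\}$$
is a seminorm on $W$, with
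\begin{equation}\label{eq:P}
|\delta v|\leq P(v+mt)\leq M(\delta v)\qquad(v\in A;\ m\in\BZ).
\end{equation}
As $p(v+mc)\leq M(\delta v)$, it follows from \eqref{eq:lower} that $P$ extends the norm of $A$ and that
\begin{equation}\label{eq:close}
p(v_j+m_jc)\leq P(v_j+m_jt)\leq p(v_j+m_jc)+2m^*\eta.
\end{equation}

Next, let $V\subseteq A$ be generated by $v_1,\dots,v_k$, and put $V_i:=V+\langle2^it\rangle$ for $0\leq i\leq K$. By downward induction, we construct homomorphisms $\varphi_i:V_i\to A^*$ that fix $V$ and satisfy
$$|\varphi_iu|=P(u)\quad(u\in V_i)\qquad\text{and}\qquad\varphi_i(2^it)\in2A^*.$$
For $i=K$, take the inclusion of $V$. Suppose that $\varphi_i$ is given, with $i\geq1$. Put $s:=2^{i-1}t$ and $w:=\varphi_i(2s)\in 2A^*$. The formula
$$f(\varphi_iu):=P(s-u)\qquad(u\in V_i)$$
defines a Kat\v{e}tov function on the countable group $\varphi_i(V_i)$, and $f(w-a)=f(a)$. If $u=v+2^imt$ with $v\in V$, then $\varphi_iu\in v+2A^*$. Since $2A\subseteq2A^*$, we obtain from \eqref{eq:infsup} and \eqref{eq:P} that
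$$\inf_{z\in2A^*}|\varphi_iu-z|\leq|\delta v|\leq f(\varphi_iu)\leq M(\delta v)\leq\sup_{z\in2A^*}|\varphi_iu-z|.$$
So Lemma \ref{lem:root} applies in $A^*$ to every finite subset $F=w-F$ of $\varphi_i(V_i)$ containing $0$. The resulting points $y$ have norm at most $f(0)+1$ once the error is at most $1$. By Lemma \ref{lem:refl}(b), they can be approximated by points $2x$ with $|x|\leq f(0)+1$. Property (S) now yields $x\in A^*$ with
$$4x=w\quad\text{and}\quad|2x-a|=f(a)\qquad(a\in\varphi_i(V_i)).$$
As $V_{i-1}$ is the disjoint union of $V_i$ and $s+V_i$, we get the required extension $\varphi_{i-1}$ of $\varphi_i$ by setting $\varphi_{i-1}(s):=2x$.

Finally, write $\varphi_0(t)=(2x_n)_n$ with $x_n\in A$. For $\CU$-almost all $n$, the element $b:=2x_n$ satisfies $|Nb|\leq\eta$ and $\big||v_j+m_jb|-P(v_j+m_jt)\big|\leq\eta$ for all $j$. Then $\delta b=0$ and $\|b\|\leq\eta$, so that $|qb-\rho c|\leq2\eta\leq\ep$. Together with \eqref{eq:close}, this proves (G2).
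\end{proof}

Uniqueness is obtained by a back-and-forth argument with approximate isometries, in the manner of \cite{BY}. Condition (G1) is what reduces the infinitely many inequalities at each step to finitely many.

\begin{prop}\label{prop:unique}
Let $(A,|\cdot|,q)$ and $(A',|\cdot|,q')$ be generic $\CT$-groups, for some triple $\CT$. There is an isometric isomorphism $\Phi:A\to A'$ with $q'\circ\Phi=q$.
\end{prop}
\begin{proof}
For $a_i\in A$, $a_i'\in A'$ and $\gamma_i>0$ ($1\leq i\leq k$), and for $n\in\BZ^k$, write $n\cdot a:=\sum_in_ia_i$, $n\cdot a':=\sum_in_ia_i'$ and $\gamma(n):=\sum_i|n_i|\gamma_i$. We call the list $(a_i,a_i',\gamma_i)_{i\leq k}$ a \emph{link} if
\begin{equation}\label{eq:link}
|qa_i-q'a_i'|\leq\gamma_i\quad(i\leq k)\qquad\text{and}\qquad\big||n\cdot a|-|n\cdot a'|\big|\leq\gamma(n)\quad(n\in\BZ^k).
\end{equation}
Given a link, $b'\in A'$ and $\ep\in(0,1]$, we claim that there is $b\in A$ such that the entries $(a_i,a_i',\gamma_i+2\ep)$, together with $(b,b',2\ep)$, form a link.

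On $A\oplus\BZ c$, define $\rho(v+mc):=qv+mq'b'$ and
$$p_0(v+mc):=\inf_{l\in\BZ^k}\big(|v-l\cdot a|+|mb'+l\cdot a'|+\gamma(l)\big).$$
By \eqref{eq:link}, the seminorm $p_0$ dominates $|\rho(\cdot)|$ and extends the norm of $A$. By Lemma \ref{lem:trunc}, the seminorm $p:=\min\{p_0,M\circ\rho\}$ gives a $\CT$-group structure extending that of $A$. With $T(n,m):=|n\cdot a'+mb'|$, we have
\begin{equation}\label{eq:T}
|p(n\cdot a+mc)-T(n,m)|\leq\gamma(n).
\end{equation}
Indeed, the upper bound for $p$ comes from $l=n$. The lower bound holds for $p_0$ because $|(n-l)\cdot a|\geq|(n-l)\cdot a'|-\gamma(n)-\gamma(l)$. It holds for $M\circ\rho$ because
$$T(n,m)\leq M(q'(n\cdot a'+mb'))\leq M(\rho(n\cdot a+mc))+\gamma(n).$$

Let $S\subseteq\BZ^{k+1}$ be the union of the finite sets given by Lemma \ref{lem:stable} for the seminorms $T$ and $T+\gamma$. By (G2) and \eqref{eq:T}, there is $b\in A$ with $|qb-q'b'|\leq\ep$ such that $T'(n,m):=|n\cdot a+mb|$ satisfies
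$$|T'(n,m)-T(n,m)|\leq\gamma(n)+\ep\qquad((n,m)\in S).$$
For $(n,m)\notin S$, Lemma \ref{lem:stable} gives $T'(n,m)\leq T(n,m)+\gamma(n)+\ep|(n,m)|_1$. In the other direction, (G1) for $A'$ and Lemma \ref{lem:stable} for $T$ give
\begin{align*}
T'(n,m)\geq\|q_E(n\cdot a+mb)\|&\geq T_\infty(n,m)-\gamma(n)-\ep|m|\\
&\geq T(n,m)-\gamma(n)-2\ep|(n,m)|_1.
\end{align*}
This proves the claim.

Starting from the empty link, we apply the claim alternately in the two directions, with $2\ep=2^{-i}$ at step $i$. We obtain sequences $(a_i)$ and $(a_i')$ for which \eqref{eq:link} holds for every $k$, with $\gamma_i=2^{1-i}$. We can arrange that all tails of these sequences are dense in $A$ and $A'$, respectively. For $a\in A$, choose $i_1<i_2<\cdots$ with $a_{i_j}\to a$, and set $\Phi(a):=\lim_ja'_{i_j}$. By \eqref{eq:link}, the map $\Phi$ is well defined, additive and isometric, and $q'\circ\Phi=q$. The same construction in the other direction gives its inverse.
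\end{proof}

\begin{thm}\label{thm:main}
The assignment $A\mapsto\CT(A)$ induces a bijection from the isometric isomorphism classes of Urysohn groups onto the isomorphism classes of Urysohn triples. More precisely, the following hold.

\noindent
(a) If $A$ is an Urysohn group, then $\CT(A)$ is an Urysohn triple.

\noindent
(b) If $A$ and $A'$ are Urysohn groups, then every isomorphism from $\CT(A)$ onto $\CT(A')$ is induced by an isometric isomorphism from $A$ onto $A'$.

\noindent
(c) Every Urysohn triple is isomorphic to $\CT(A)$ for some Urysohn group $A$.

\noindent
(d) In every Urysohn group $A$, the subgroup $2A$ is closed and divisible, and the map $q:A\to E(A)\times D(A)$ has an isometric homomorphism as a right inverse.
\end{thm}
\begin{proof}
(a) Let $(e_i,r_i)$ be an admissible family in $E(A)$ and $\ep>0$. We saw in the proof of Proposition \ref{prop:generic} that $\pi(A)$ is dense, so there are $a_i\in A$ with $\|\pi a_i-e_i\|\leq\ep$. For large $n$, the balls $(na_i,n(r_i+2\ep))$ are admissible in $A$. If $x$ is a common point, then $\|\pi(x)/n-e_i\|\leq r_i+3\ep$. This proves (U1).

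Let $d_i$, $r_i$ ($i\leq n$) and $\ep$ be as in (U2), and put $\eta:=\ep/n$. The numbers $t_{ij}:=\max\{|d_i-d_j|,|r_i-r_j|\}$ form a pseudometric, with
$$|d_i-d_j|\leq t_{ij}\leq M_A(d_i-d_j)\quad\text{and}\quad t_{ij}\leq r_i+r_j.$$
We choose $a_k\in d_k$ inductively so that $\big||a_i-a_j|-t_{ij}\big|\leq k\eta$ for $i,j\leq k$. The point $a_1$ is arbitrary. Given $a_1,\dots,a_k$, take any $a\in d_{k+1}$, and apply Lemma \ref{lem:2A} with error $\eta$ to the balls $(a_i-a,t_{i,k+1}+k\eta)$ and the set $F$ of their centres. Here $g(a_i-a)\geq t_{i,k+1}$, so $a_{k+1}:=a+y$ is as required.

Now the balls $(a_i,r_i+\ep)$ are admissible, and the value of \eqref{eq:kat} at $a_i$ lies in $[r_i,r_i+\ep]$. If $x$ realizes these values, then $d:=\delta x$ satisfies (U2).

\noindent
(b) Use the given isomorphism to regard $A$ and $A'$ as groups over the same triple, and apply Propositions \ref{prop:generic} and \ref{prop:unique}.

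\noindent
(c) Let $\CT=(E,D,M)$ be an Urysohn triple. Take a countable dense rational subspace $E_0\subseteq E$ and a countable dense subgroup $D_0\subseteq D$, and put $Q_0:=E_0\times D_0$. By a \emph{stage} we mean a $\CT$-group $(V,p,\rho)$ with $V=Q_0\oplus\BZ^k$, in which $\rho$ is a retraction onto $Q_0$, the seminorm $p$ extends the norm of $Q_0$, and
\begin{equation}\label{eq:excess}
\sup_{v\in V}\,(p(v)-|\rho v|)<\infty.
\end{equation}
The group $Q_0$ itself is a stage. To extend a stage $V$ to $V\oplus\BZ x$, it is enough to choose $\rho x\in Q_0$ and a seminorm $p_0\geq|\rho(\cdot)|$ that extends $p$. One then truncates $p_0$ by Lemma \ref{lem:trunc} with a large finite $R$, which changes nothing on $V$. We use three kinds of extensions.

\smallskip\noindent
(i) Let $f$ be a Kat\v{e}tov function on a non-empty finite set $F\subseteq V$, and $\ep>0$. For $a,b\in F$, one has $|\rho a-\rho b|\leq f(a)+f(b)$ and $|f(a)-f(b)|\leq M(\rho a-\rho b)$. By (U1), (U2) and density, we can choose $\rho x\in Q_0$ with
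$$|\rho x-\rho a|\leq f(a)+\ep\quad\text{and}\quad M(\rho x-\rho a)\geq f(a)-\ep\qquad(a\in F).$$
Put
$$p_0(u):=\inf\Big\{p(v)+\sum_{a\in F}|n_a|(f(a)+\ep):\ u=v+\sum_{a\in F}n_a(x-a),\ v\in V,\ n_a\in\BZ\Big\}.$$
Then $p_0\geq|\rho(\cdot)|$. Two terms $x-a$ and $-(x-b)$ can be absorbed into $v$ without increasing the cost, so we may assume that all $n_a$ have the same sign. It follows that $p_0$ extends $p$ and that $p_0(x-a)=f(a)+\ep$. After truncation with $R\geq\max f$, the point $x$ realizes $f$ up to $\ep$.

\smallskip\noindent
(ii) Let $m\geq2$ and $v\in V$ with $\rho_Dv=0$. Put $\rho x:=(\rho_Ev/m,0)$ and
$$p_0(u+jx):=\inf_{l\in\BZ}\big(p(u+lv)+|j-lm|\,p(v)/m\big)\qquad(u\in V;\ j\in\BZ).$$
This seminorm extends $p$. It dominates $|\rho(\cdot)|$, since $\rho(u+jx)=\rho(u+lv)+(j-lm)\rho x$. In the new stage, $p(mx-v)=0$ and $p(x)\leq p(v)/m$.

\smallskip\noindent
(iii) Let $d\in D_0$, $n\in\BN$ and $r:=\min\{M(d),|d|+n\}$. Put $\rho x:=(0,d)$ and $p_0(u+jx):=p(u)+|j|r$. After truncation with $R\geq r$, we have $p(x)=r$.

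\smallskip
In (i), we use only rational $\ep$ and a countable dense set of Kat\v{e}tov functions for each $F$. Each stage then presents countably many tasks, so there is an increasing sequence of stages in which every task is eventually carried out. Let $V_\infty$ be their union, and let $A$ be its Hausdorff completion. By (i), $A$ is an Urysohn group. It contains $Q$ isometrically, and $\rho$ extends to a retraction of $A$ onto $Q$ with $|\rho a|\leq|a|\leq M(\rho a)$.

It remains to compute $\CT(A)$. By \eqref{eq:excess}, we have $\|a\|=\|\rho_Ea\|$ on $V_\infty$, and hence on $A$. So $\rho_E$ identifies $E(A)$ with $E$.

Let $H:=\ker\rho_D\subseteq A$. The continuous projection $a\mapsto a-(0,\rho_Da)$ shows that the elements of $V_\infty$ in $H$ are dense in $H$. Each $a\in H$ is therefore the sum of an absolutely convergent series of such elements. Taking $m$-th roots term by term as in (ii), we find that $a\in mH$. Thus $H$ is divisible, and $2A\subseteq H=2H$ gives $2A=H$. As $\rho_D$ is a contraction with an isometric right inverse, it identifies $D(A)$ with $D$.

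Under this identification, $M_A\leq M$. Equality holds on $D_0$ by (iii), and hence on all of $D$.

\noindent
(d) The group constructed in part (c) has these properties. By parts (a) and (b), every Urysohn group is isometrically isomorphic to such a group.
\end{proof}

When $M(0)=0$, we have $M(d)=|d|$, and (U2) says that $D$ is itself an Urysohn group. By \cite{Nie09}, there is exactly one such triple. The following example shows that $M(0)$ can take every finite value, and that $M$ is not determined by $D$ and $M(0)$.

\begin{eg}\label{eg:bdd}
Let $D$ be the Boolean Urysohn group. For finitely many $g_l\in D$ and real numbers $s_l\geq|g_l|$, put
$$M(d):={\min}_l\,(s_l+|d-g_l|).$$
Then $(0,D,M)$ is a triple. Given $d_i$ and $r_i$ as in (U2), let $d$ realize the function $u\mapsto\min_j(r_j+|u-d_j|)$ at all points $d_i$ and $d_i+g_l$. Then $|d-d_i|\leq r_i$ and
$$M(d-d_i)={\min}_j\,\big(r_j+M(d_j-d_i)\big)\geq r_i.$$
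So $(0,D,M)$ is an Urysohn triple. In particular, let $0<\Delta<\infty$, and take $g\in D$ with $|g|=\Delta$. The functions
$$M_1(d):=|d|+\Delta\quad\text{and}\quad M_2(d):=\Delta+\min\{|d|,|d-g|\}$$
give two Urysohn groups in which $2A$ has diameter $\Delta$ and $A/2A$ is isometrically isomorphic to $D$. They are not isometrically isomorphic, because $M_2(g)=|g|$, whereas $M_1(d)>|d|$ for all $d$.
\end{eg}

\section{The case of divisible groups and the case of topological isomorphisms}\label{s:4}

If $2A$ is unbounded, the function $M$ drops out of the classification.

\begin{cor}\label{cor:div}
(a) Up to isometric isomorphism, $A\mapsto(E(A),D(A))$ is a bijection from the Urysohn groups with $2A$ unbounded onto the pairs consisting of a separable Lindenstrauss space and a complete separable finitely hyperconvex normed Boolean group.

\noindent
(b) Up to isometric isomorphism, $A\mapsto E(A)$ is a bijection from the divisible Urysohn groups onto the separable Lindenstrauss spaces.
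\end{cor}
\begin{proof}
(a) The subgroup $2A$ is unbounded exactly when $M_A\equiv\infty$. In this case, (U2) is equivalent to the finite hyperconvexity of the complete group $D$. Now apply Theorem \ref{thm:main}.

\noindent
(b) By Theorem \ref{thm:main}(d), the group $A$ is divisible if and only if $D(A)=0$. In this case $2A=A$ is unbounded, and part (a) applies.
\end{proof}

For an Urysohn group $A$, we put
$$K(A):=\ker q=\{a\in2A:\|a\|=0\}\quad\text{and}\quad\Delta(A):=M_A(0).$$

\begin{thm}\label{thm:top}
Let $A$ and $A'$ be Urysohn groups.

\noindent
(a) The topological group $A$ is isomorphic to $K(A)\times E(A)\times D(A)$. Up to isometric isomorphism, $K(A)$ depends only on $\Delta(A)$.

\noindent
(b) The groups $A$ and $A'$ are topologically isomorphic if and only if the following conditions hold:
\begin{enumerate}
\item $E(A)$ and $E(A')$ are isomorphic Banach spaces;
\item $D(A)$ and $D(A')$ are isomorphic topological groups;
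\item $\Delta(A)$ and $\Delta(A')$ are both zero, both positive and finite, or both infinite.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $\sigma$ be the right inverse of $q$ from Theorem \ref{thm:main}(d). Then $a\mapsto(a-\sigma qa,qa)$ is the required topological isomorphism.

Write $K:=K(A)$ and $\Delta:=\Delta(A)$. By Proposition \ref{prop:unique}, it suffices to show that $K$ is generic for the triple $(0,0,\Delta)$. Condition (G1) is clear. For (G2), let $p_0\leq\Delta$ be a seminorm on $K\oplus\BZ c$ extending the norm of $K$. On $A\oplus\BZ c$, put $\rho(v+mc):=qv$ and
$$p_1(v+mc):=\inf_{u\in K}\big(|v-u|+p_0(u+mc)\big).$$
This seminorm dominates $|\rho(\cdot)|$, and it extends both $p_0$ and the norm of $A$. The same is true of $\min\{p_1,M_A\circ\rho\}$. By Proposition \ref{prop:generic}, finitely many values $p_0(u+mc)$ can be approximated by $|u+mb|$, where $b\in A$ and $|qb|$ is as small as we wish. The element $b-\sigma qb$ belongs to $K$ and is at distance $|qb|$ from $b$. This gives (G2) for $K$.

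\noindent
(b) Multiplying the norm by $\lambda>0$ turns a generic $(0,0,\Delta)$-group into a generic $(0,0,\lambda\Delta)$-group. So Condition (3) and Proposition \ref{prop:unique} imply that $K(A)$ and $K(A')$ are topologically isomorphic. By part (a), the three conditions are sufficient.

Conversely, let $\Phi:A\to A'$ be a topological isomorphism. It maps $2A$ onto $2A'$, which gives (2). Choose $r>0$ such that $|\Phi a|\leq1$ whenever $|a|\leq r$. By finite hyperconvexity, every $a\in A$ is a sum of at most $|a|/r+1$ elements of norm at most $r$. Therefore,
$$|\Phi a|\leq|a|/r+1\quad\text{and}\quad\|\Phi a\|\leq\|a\|/r\qquad(a\in A),$$
and similar estimates hold for $\Phi^{-1}$. The first estimate shows that bounded sets are preserved, which gives (3). The second gives (1).
\end{proof}

\begin{eg}
(a) Shkarin's group $\mathbb{G}$ has a dense subgroup isomorphic to $\bigoplus_\BN\BQ/\BZ$, so its triple is $(0,0,\infty)$. Hence $K(A)$ is isometrically isomorphic to $\mathbb{G}$ whenever $2A$ is unbounded. As topological groups, the divisible Urysohn groups are thus exactly the products $\mathbb{G}\times E$, where $E$ is a separable Lindenstrauss space.

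\noindent
(b) For a compact metric space $X$, let $A_X$ be the divisible Urysohn group with $E(A_X)=C(X)$. By Corollary \ref{cor:div} and the Banach--Stone theorem, $A_X$ and $A_Y$ are isometrically isomorphic if and only if $X$ and $Y$ are homeomorphic. On the other hand, Milutin's theorem (\cite{Mil}) says that the spaces $C(X)$ with $X$ uncountable are all isomorphic. By Theorem \ref{thm:top}, the corresponding groups $A_X$ are all topologically isomorphic.
\end{eg}

\end{document}
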